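\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label = (\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\res}{{\restriction}}
\newcommand{\Vf}{V_{\mathrm{fin}}}
\newcommand{\Vi}{V_{\mathrm{inf}}}

\begin{document}

\title[Weak uniform rotundity and Lipschitz isomorphisms]{Weak uniform rotundity and Hilbert generation under Lipschitz isomorphisms}
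\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert generated space, Lipschitz isomorphism, reflexive space, unconditional basis, uniformly G\^ateaux smooth norm, weakly uniformly rotund norm}
\subjclass[2020]{46B80, 46B03, 46B26}

\begin{abstract}
We construct two Lipschitz isomorphic reflexive Banach spaces, one of which has an equivalent weakly uniformly rotund norm and an equivalent uniformly G\^ateaux smooth norm, while the other has neither. This answers the question, recorded by Godefroy, Lancien and Zizler, of whether weakly uniformly rotund renormability is a Lipschitz invariant. We use two ways of making a space $Z$ Lipschitz isomorphic to $Z\oplus V$: intersecting with a Hilbert space, and adding a Hilbert space. The second works for every $V$ with an unconditional basis of any cardinality. We also deduce that neither containing $\ell_1(\Gamma)$, for an uncountable $\Gamma$, nor having a weakly compactly generated dual is a Lipschitz invariant.
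\end{abstract}

\maketitle

\section{Introduction}

This paper is about which renorming properties of a Banach space can be read from its metric. Uniformly convex renormability is preserved by Lipschitz isomorphisms, and so are reflexivity and the Asplund property. In their survey, Godefroy, Lancien and Zizler~\cite[Table~4]{GLZ14} list it as open whether the same holds for the existence of an equivalent weakly uniformly rotund (WUR) norm. We show that it does not, even among reflexive spaces.

A counterexample has to be nonseparable: by a theorem of H\'ajek~\cite{H96}, a separable space has a WUR renorming exactly when it is Asplund. Nonseparable spaces that are Lipschitz isomorphic without being linearly isomorphic were found by Aharoni and Lindenstrauss~\cite{AL78} and by Godefroy and Kalton~\cite{GK03}. Nonreflexive examples of this kind show that uniformly G\^ateaux smooth (UG) renormability is not a Lipschitz invariant, see~\cite{GLZ14}. However, these constructions use a Lipschitz section of a linear quotient map, and then the two spaces have isomorphic duals (see~\cite[Chapter~7]{BL00}). By a result of Fabian, H\'ajek and Zizler~\cite{FHZ97}, WUR renormability depends only on the dual, so such pairs cannot answer the question. Separable spaces that are Lipschitz but not linearly isomorphic were recently constructed by OpenAI~\cite{OAI26a,OAI26b}, and Tanaka~\cite{Tan26} obtained such a pair at Lipschitz distance one.

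Say that $Z$ \emph{absorbs} $V$ if $Z\oplus V$ is Lipschitz isomorphic to $Z$. From~\cite{OAI26b} we take two ideas: to absorb a space coordinate by coordinate, with shifts whose directions depend on the point, and to use the special form of the difference between this map and a linear projection in order to change the norm. Our shifts are isometries of a Hilbert space, and their directions depend only on quantities that they preserve. The maps are therefore bijective by an explicit formula, and the directions need not vary slowly.

We study two kinds of absorbing spaces. The first is the intersection of a vector-valued version of $V$ with a Hilbert space. Here we have to assign the uncountably many coordinates to countably many slots, in a way that is Lipschitz in the point and never puts two coordinates into one slot. We do this for a variant of the reflexive spaces of Kutzarova and Troyanski~\cite{KT82}. The second is the sum with a Hilbert space, and it works for every $V$ with an unconditional basis. Together they give Lipschitz isomorphic reflexive spaces $X$ and $Y$ such that $X$ has a WUR and a UG renorming and $Y$ has neither (Theorem~\ref{thm:main}).

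The second construction also shows that containing $\ell_1(\Gamma)$ is not a Lipschitz invariant for any uncountable $\Gamma$. We do not settle the countable case, which is another open entry of~\cite[Table~4]{GLZ14}:
\begin{question*}
If a Banach space is Lipschitz isomorphic to a space containing $\ell_1$, must it contain $\ell_1$?
\end{question*}

Section~\ref{sec:slots} introduces the shifts and the two kinds of spaces. Section~\ref{sec:examples} presents the spaces to be absorbed, shows that they lack the renormings in question, and assigns their coordinates to slots. In Section~\ref{sec:absorption} we prove the two absorption theorems, and in Section~\ref{sec:invariants} we draw the conclusions about Lipschitz invariants.

\section{Spaces with Slots}\label{sec:slots}

All spaces are real, and $\N=\{0,1,2,\dots\}$. A Banach space $X$ is \emph{Hilbert generated} if some bounded operator from a Hilbert space into $X$ has dense range. A norm is \emph{WUR} if $x_n-y_n\to0$ weakly whenever $(x_n)$ and $(y_n)$ are bounded and
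\[
    2\norm{x_n}^2+2\norm{y_n}^2-\norm{x_n+y_n}^2\to0 .
\]
It is \emph{UG} if for each $h$ the quotient $(\norm{x+\tau h}+\norm{x-\tau h}-2\norm{x})/\tau$ tends to $0$ as $\tau\downarrow0$, uniformly for $\norm{x}=1$. By homogeneity the convergence is then uniform for $\norm{x}\geq1$. The following is standard, see~\cite[Section~II.6]{DGZ93}.

\begin{lemma}\label{lem:renorm}
If $X^*$ is Hilbert generated, then $X$ has an equivalent WUR norm. If $X$ is Hilbert generated, then $X$ has an equivalent UG norm.
\end{lemma}
\begin{proof}
Let $G$ be a Hilbert space, let $A\colon G\to X^*$ have dense range, and consider the norm $(\norm{x}^2+\norm{A^*x}^2)^{1/2}$ on $X$. For sequences as in the definition, the parallelogram law gives $A^*(x_n-y_n)\to0$. Thus $x_n-y_n$ tends to $0$ on the range of $A$, and hence weakly. If instead $A\colon G\to X$ has dense range, the same formula gives a weak$^*$ uniformly rotund dual norm on $X^*$. Its predual norm is UG by~\cite[Theorem~II.6.7]{DGZ93}.
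\end{proof}

\begin{definition}
A \emph{sequence lattice} over a set $\Gamma$ is a Banach space $V$ of real functions on $\Gamma$ such that the following hold.
\begin{enumerate}
    \item The unit vectors $e_\gamma$, $\gamma\in\Gamma$, have norm $1$ and span a dense subspace.
    \item If $g\in V$ and $\abs{f}\leq\abs{g}$, then $f\in V$ and $\norm{f}_V\leq\norm{g}_V$.
\end{enumerate}
We say that $V$ has an \emph{upper $2$-estimate} if $\norm{\sum_i f_i}_V^2\leq\sum_i\norm{f_i}_V^2$ for all finite families of disjointly supported $f_i\in V$.
\end{definition}

We always have $\norm{f}_\infty\leq\norm{f}_V\leq\norm{f}_1$. Every Banach space with an unconditional basis, countable or not, is isomorphic to a sequence lattice.

Given a Hilbert space $G$ and $x\colon\Gamma\to G$, write $\abs{x}$ for the function $\gamma\mapsto\norm{x(\gamma)}$. Let $V(G)$ be the Banach space of all $x$ with $\abs{x}\in V$, and denote its norm by $\norm{x}_V=\norm{\,\abs{x}\,}_V$. The finitely supported functions are dense in $V(G)$. If $V$ is reflexive, then $V^*$ is again a sequence lattice and $V(G)^*=V^*(G)$, so $V(G)$ is reflexive.

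Let $K$ be a countable set, whose elements we call \emph{slots}, and let
\[
    H=\Big\{y=(y_k)_{k\in K} : y_k\in\ell_2,\ \sum_k\norm{y_k}^2<\infty\Big\}.
\]
We give $\R\oplus H$ its Hilbert norm and denote by $P\colon\R\oplus H\to H$ the projection. For weights $w\colon K\to(0,\infty)$, let $L_w$ be the Hilbert space of all $z\colon\Gamma\to(\ell_2)^K$ with
\[
    \norm{z}_w^2=\sum_{\gamma\in\Gamma}\sum_{k\in K}w_k\norm{z(\gamma)_k}^2<\infty .
\]

\begin{definition}
For a unit vector $\xi\in\ell_2(K)$, let $\iota_\xi\colon\ell_2\to H$ be the isometric embedding $a\mapsto(\xi_ka)_{k\in K}$. Define $B\colon\R\oplus\ell_2\to\ell_2$ by $B(t,a)=(t,a_0,a_1,\dots)-a$. The \emph{shift in direction $\xi$} is the operator $S_\xi\colon\R\oplus H\to H$ given by
\[
    S_\xi(t,y)=y+\iota_\xi B(t,\iota_\xi^*y).
\]
\end{definition}

For $M\subseteq K$, write $\norm{(t,y)}_M=(t^2+\sum_{k\in M}\norm{y_k}^2)^{1/2}$ and $\norm{y}_M=\norm{(0,y)}_M$.

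\begin{lemma}\label{lem:shift}
Let $\xi$ and $\eta$ be unit vectors supported in $M\subseteq K$.
\begin{enumerate}
    \item $S_\xi$ is a surjective isometry, and $S_\xi(t,y)_k=y_k$ whenever $\xi_k=0$.
    \item For $p\in\R\oplus H$ we have
    \[
        \norm{(S_\xi-P)p}\leq2\norm{p}_M\quad\text{and}\quad\norm{(S_\xi-S_\eta)p}\leq4\norm{\xi-\eta}\,\norm{p}_M .
    \]
    \item The same estimates hold for $S_\xi^*-P^*$ and $S_\xi^*-S_\eta^*$ on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the orthogonal complement of $\iota_\xi(\ell_2)$ in $H$, the operator $S_\xi$ is the identity, and it sends $(t,\iota_\xi a)$ to $\iota_\xi(t,a_0,a_1,\dots)$. This gives (i). For the rest, write
\[
    S_\xi-P=\iota_\xi B(1\oplus\iota_\xi^*)\quad\text{and}\quad S_\xi^*-P^*=(1\oplus\iota_\xi)B^*\iota_\xi^* .
\]
Here $\norm{B}\leq2$ and $\norm{\iota_\xi-\iota_\eta}=\norm{\xi-\eta}$, and both $\iota_\xi^*y$ and $\iota_\eta^*y$ depend only on the $y_k$ with $k\in M$.
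\end{proof}

\subsection{Intersection spaces}

\begin{definition}
Let $V$ be a sequence lattice and $K$ a countable set, and fix weights with $\sum_kw_k=1$. The \emph{intersection space} of $V$ over $K$ is $V(H)\cap L_w$, with the norm $\max\{\norm{z}_V,\norm{z}_w\}$.
\end{definition}

\begin{lemma}\label{lem:intersection}
Let $Z$ be an intersection space of $V$.
\begin{enumerate}
    \item The finitely supported functions $\Gamma\to H$ are dense in $Z$.
    \item If $V$ is reflexive, then so is $Z$.
    \item If $V$ has an upper $2$-estimate, then $Z$ and $Z^*$ are Hilbert generated.
\end{enumerate}
\end{lemma}
\begin{proof}
The restrictions of $z\in Z$ to finite sets converge to $z$ in both norms, which gives (i). The space $Z$ is a closed subspace of $V(H)\oplus L_w$, which gives (ii).

Suppose that $V$ has an upper $2$-estimate. Then $\norm{f}_V\leq\norm{f}_2$, so $\ell_2(\Gamma;H)$ is boundedly included in $Z$. It is dense by (i).

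It remains to show that the restrictions of elements of $L_w^*$ are dense in $Z^*$. Every functional on $Z$ is the restriction of some $\varphi+\psi$ with $\varphi\in V(H)^*$ and $\psi\in L_w^*$. The functional $\varphi$ is the norm limit of the functionals $x\mapsto\varphi(1_Ex)$, with $E\subseteq\Gamma$ finite. Otherwise there would be $\varepsilon>0$ and disjointly supported unit vectors $x_1,x_2,\dots$ with $\varphi(x_i)\geq\varepsilon$, giving $m\varepsilon\leq\norm{\varphi}\sqrt m$ for all $m$. Hence $\varphi$ is a norm limit of functionals that involve only finitely many pairs $(\gamma,k)$, and these are bounded on $L_w$.
\end{proof}

\subsection{Sum spaces}

\begin{definition}
Let $V$ be a sequence lattice, $K=\N$ and $w_k=2^k$. The \emph{sum space} of $V$ is $Z=V(H)+L_w$, with the norm
\[
    \norm{z}_Z=\inf\{\norm{u}_V+\norm{h}_w : z=u+h\}.
\]
\end{definition}

Both summands are boundedly included in $\ell_\infty(\Gamma;H)$, so $Z$ is a Banach space.

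\begin{lemma}\label{lem:sum}
Let $Z$ be the sum space of $V$.
\begin{enumerate}
    \item The finitely supported functions $\Gamma\to H$ are dense in $Z$, and $Z$ is Hilbert generated.
    \item If $V$ is reflexive, then so is $Z$.
    \item If $V$ is reflexive and $\norm{f}_2\leq\norm{f}_V$ for all $f\in V$, then $Z^*$ is Hilbert generated.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions supported on finitely many pairs $(\gamma,k)$ lie in $L_w$ and are dense in both summands. This gives (i). As $Z$ is a quotient of $V(H)\oplus L_w$, we get (ii). In (iii), the reflexive space $Z$ is boundedly included in $\ell_2(\Gamma;H)$, so the adjoint of the inclusion has dense range.
\end{proof}

\section{Examples}\label{sec:examples}

Let $(I_n)_{n\in\N}$ be a sequence of countable sets with at least two elements each, and let $\Gamma=\prod_nI_n$. Denote by $T$ the countable set of \emph{nodes}, that is, of finite initial segments $\gamma\res n$ of elements of $\Gamma$. For $s\in T$, the \emph{cone} $[s]$ consists of all $\gamma\in\Gamma$ that extend $s$. The \emph{children} of $s$ are its extensions by one entry. We say that $\beta$ \emph{splits from $\gamma$ at level $n$} if $\beta\res n=\gamma\res n$ and $\beta(n)\neq\gamma(n)$.

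\subsection{Fan spaces}

\begin{definition}
A \emph{fan at} $s\in T$ is a finite subset of $[s]$ that has at most one point in $[u]$ for each child $u$ of $s$. For a finitely supported $f\colon\Gamma\to\R$, let
\[
    c(f)=\inf\Big\{\sum_{i\leq m}\lambda_i : m\in\N,\ \lambda_i\geq0,\ \text{each $A_i$ is a fan},\ \abs{f}\leq\sum_{i\leq m}\lambda_i1_{A_i}\Big\}.
\]
The \emph{fan space} is the completion of the finitely supported functions under $\norm{f}_V=c(f^2)^{1/2}$. We denote it by $\Vf$ when $I_n=\{0,\dots,n+1\}$, and by $\Vi$ when $I_n=\N$.
\end{definition}

The function $c$ is a norm that is monotone in $\abs{f}$, and $\norm{f}_\infty\leq c(f)\leq\norm{f}_1$. The triangle inequality for $\norm{\cdot}_V$ follows from $(f+g)^2\leq f^2/\alpha+g^2/(1-\alpha)$, $0<\alpha<1$. So a fan space $V$ is a sequence lattice, and subadditivity of $c$ gives an upper $2$-estimate. If $f$ is supported on a fan, then $\norm{f}_V=\norm{f}_\infty$, and consequently $\norm{f}_{V^*}=\norm{f}_1$.

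Families of sets of this kind are a classical source of counterexamples~\cite{BS76,Tal79,KT82}, and $\Vf$ is a variant of the spaces in~\cite{KT82}. We include proofs of the linear facts that we need.

\begin{lemma}\label{lem:reflexive}
The space $\Vf$ is reflexive.
\end{lemma}
\begin{proof}
It suffices to consider the closed span of countably many unit vectors. By James' theorem~\cite{J50}, this span is reflexive if its basis is shrinking and boundedly complete. The first property follows from the upper $2$-estimate. For the second, let $f_1,f_2,\dots$ be vectors of norm $1$ with disjoint finite supports $E_1,E_2,\dots$. By unconditionality, it is enough to find a subsequence with unbounded partial sums.

Apply the Hahn--Banach theorem to $c$ and $f_i^2$, take absolute values and restrict to $E_i$. This gives $\mu_i\colon\Gamma\to[0,1]$, supported in $E_i$, with $\sum_\gamma\mu_i(\gamma)f_i(\gamma)^2\geq1$ and $\mu_i(A):=\sum_{\gamma\in A}\mu_i(\gamma)\leq1$ for every fan $A$. For $u\in T$, let $a_i(u)$ be the maximum of $\mu_i$ on $[u]$. The sum of $a_i(u)$ over the children $u$ of any node is at most $1$, since one maximum point for each child forms a fan. Passing to a subsequence, we may assume that $a_i(u)\to a(u)$ for all $u$. Then $a$ has the same property.

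Passing to a further subsequence, we find $0=n_0<n_1<\dots$ such that for all $i\geq1$,
\begin{enumerate}
    \item the nodes $\gamma\res n_i$, for $\gamma\in E_1\cup\dots\cup E_i$, are distinct, and
    \item $a_j(u)\leq a(u)+1/(n_i+1)$ whenever $j>i$ and $u$ has length at most $n_i$.
\end{enumerate}
Let $\mu=\sum_j\mu_j$, and let $A$ be a fan at a node $s$ of length $n$, where $n_{i-1}\leq n<n_i$. By (i), $A$ contains at most one point of $\bigcup_{j<i}E_j$, which contributes at most $1$ to $\mu(A)$. The set $E_i$ contributes at most $1$. The node $s$ has $n+2\leq n_i+1$ children, so by (ii) the set $\bigcup_{j>i}E_j$ contributes at most $2$. Thus $\mu(A)\leq4$ for every fan $A$, and therefore
\[
    m\leq\sum_\gamma\mu(\gamma)\sum_{i=1}^mf_i(\gamma)^2\leq4\Big\lVert\sum_{i=1}^mf_i\Big\rVert_V^2 .\qedhere
\]
\end{proof}

\subsection{Fan spaces and renormings}

\begin{definition}
A family $\mathcal A$ of finite subsets of a set $\Gamma$ is \emph{large} if, whenever $\Gamma=\bigcup_{m\geq1}\Gamma_m$, some $\Gamma_m$ contains members of $\mathcal A$ of arbitrarily large size.
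\end{definition}

The finite subsets of an uncountable set form a large family. So do the fans in the definition of $\Vf$. Indeed, by the Baire category theorem some $\Gamma_m$ is dense in a cone $[s]$. It then contains a fan of size $n+2$ at each node of length $n$ that extends $s$.

\begin{lemma}\label{lem:obstruction}
Let $V$ be a sequence lattice over $\Gamma$, and let $\mathcal A$ be large.
\begin{enumerate}
    \item If $\norm{f}_V=\norm{f}_\infty$ for all $f$ supported on a member of $\mathcal A$, then $V$ has no equivalent WUR norm.
    \item If $\norm{f}_V=\norm{f}_1$ for all such $f$, then $V$ has no equivalent UG norm.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be a norm with $\norm{\cdot}_V\leq\nu\leq C\norm{\cdot}_V$.

(i) Suppose that $\nu$ is WUR. Let $\Gamma_m$ be the set of all $\gamma$ such that
\[
    \nu(f+e_\gamma)^2+\nu(f-e_\gamma)^2\geq2\nu(f)^2+2/m\quad\text{whenever }\norm{f}_V\leq1 .
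\]
These sets cover $\Gamma$, since $(f+e_\gamma)-(f-e_\gamma)=2e_\gamma$ is a fixed nonzero vector. If $A\in\mathcal A$ is contained in $\Gamma_m$, then all signed sums over subsets of $A$ lie in the unit ball of $V$. Choosing signs one at a time, we get
\[
    \abs{A}/m\leq\nu\Big(\sum_{\gamma\in A}\pm e_\gamma\Big)^2\leq C^2 .
\]
This contradicts largeness.

(ii) Suppose that $\nu$ is UG. Then $\Gamma$ is covered by the sets $\Gamma_m$ of all $\gamma$ such that
\[
    \nu(f+e_\gamma/m)+\nu(f-e_\gamma/m)\leq2\nu(f)+1/m\quad\text{whenever }\nu(f)\geq1 .
\]
Let $\{\gamma_0,\dots,\gamma_n\}\in\mathcal A$ be a subset of $\Gamma_m$ of size $n+1$. Starting from $e_{\gamma_0}$ and choosing signs one at a time, we get
\[
    1+\frac nm\leq\nu\Big(e_{\gamma_0}+\frac1m\sum_{i=1}^n\pm e_{\gamma_i}\Big)\leq C+\frac n{2m}.
\]
So $n\leq2mC$, which again contradicts largeness.
\end{proof}

\begin{corollary}\label{cor:obstruction}
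The space $\Vf$ has no equivalent WUR norm. The spaces $\Vf^*$ and $\ell_1(\omega_1)$ have no equivalent UG norm.
\end{corollary}

\begin{lemma}\label{lem:notWCG}
The space $\Vi^*$ is not weakly compactly generated.
\end{lemma}
\begin{proof}
Otherwise there is a weakly compact, convex and symmetric set $W$ such that $\bigcup_mmW$ is dense in $\Vi^*$. Let $\Gamma_m$ consist of those $\gamma$ for which the coordinate functional $e_\gamma^*$ has distance less than $1/2$ from $mW$. Some $\Gamma_m$ is dense in a cone $[s]$, so there are $\gamma_0,\gamma_1,\ldots\in\Gamma_m$ that extend distinct children of $s$. Any finitely many of them form a fan, so $(e_{\gamma_i}^*)$ is isometrically the basis of $\ell_1$. If $g_i\in mW$ and $\norm{g_i-e_{\gamma_i}^*}<1/2$, then $(g_i)$ is equivalent to the basis of $\ell_1$. This is impossible in a weakly compact set.
\end{proof}

\subsection{Fan spaces and placements}

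\begin{definition}\label{def:placement}
Let $V$ be a sequence lattice over $\Gamma$, and let $K$ be countable. A \emph{placement} of $V$ in $K$ with constant $C$ assigns to each finitely supported $r\colon\Gamma\to[0,\infty)$ a function $J_r\colon\Gamma\to\ell_2(K)$ so that the following hold.
\begin{enumerate}
    \item\label{it:size} $J_r$ has the same support as $r$, and $\abs{J_r}\geq r$.
    \item\label{it:sparse} For each $k\in K$, there is at most one $\gamma$ with $J_r(\gamma)_k\neq0$.
    \item\label{it:lip} $\norm{J_r-J_{r'}}_V\leq C\norm{r-r'}_V$ for all $r$ and $r'$.
\end{enumerate}
\end{definition}

For a fan space we take $K=T$, and we put $\gamma$ only at nodes $s$ such that $r(\gamma)$ is the strict maximum of $r$ on $[s]$. Larger coordinates have a similar priority in the lifting of~\cite{AL78}. The next lemma distributes $\gamma$ among these nodes. A comparable use of tail norms, together with the preceding coordinate, appears in~\cite[Section~2]{Z26}.

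\begin{lemma}\label{lem:Psi}
Let $D$ be the set of finitely supported $a\in\ell_2$ with $0\leq a_j\leq a_0$ for all $j$. Write $\tau_j(a)=(\sum_{i>j}a_i^2)^{1/2}$, and define $\Psi\colon D\to\ell_2$ by $\Psi(0)=0$ and
\[
    \Psi(a)_j=a_j\big(1-\tau_j(a)/a_0\big)_+\quad\text{for }a\neq0 .
\]
Then $\norm{\Psi(a)}\geq a_0/4$, and $\Psi$ is $7$-Lipschitz.
\end{lemma}
\begin{proof}
Let $a\neq0$, and put $\theta_j(a)=(1-\tau_j(a)/a_0)_+$. Let $l$ be least with $\tau_l(a)\leq a_0/2$. Then $\theta_j(a)\geq1/2$ for $j\geq l$. Also $\sum_{j\geq l}a_j^2\geq a_0^2/4$, trivially if $l=0$ and by minimality otherwise. This gives the lower bound.

The set $I(a)=\{j:\theta_j(a)>0\}$ is a final segment of $\N$. If $i$ is its first element, then
\[
    \sum_{j\in I(a)}a_j^2=a_i^2+\tau_i(a)^2\leq2a_0^2 .
\]
In particular $\norm{\Psi(a)}\leq\sqrt2a_0$.

Now let $a,a'\in D$ and $\delta=\norm{a-a'}$. If $\delta\geq\max\{a_0,a_0'\}/2$, the last bound gives $\norm{\Psi(a)-\Psi(a')}\leq4\sqrt2\delta$. Otherwise $a_0$ and $a_0'$ are positive and within a factor $2$ of each other. By symmetry we may assume that $I(a')\subseteq I(a)$. For $j\in I(a)$ we have $\tau_j(a)<a_0$, so
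\[
    \abs{\theta_j(a)-\theta_j(a')}\leq\frac{\abs{\tau_j(a)-\tau_j(a')}}{a_0'}+\frac{\tau_j(a)\abs{a_0-a_0'}}{a_0a_0'}\leq\frac{2\delta}{a_0'} .
\]
Since $\Psi(a)_j-\Psi(a')_j=(a_j-a_j')\theta_j(a')+a_j(\theta_j(a)-\theta_j(a'))$, we obtain
\[
    \norm{\Psi(a)-\Psi(a')}\leq\delta+\sqrt2a_0\cdot\frac{2\delta}{a_0'}\leq(1+4\sqrt2)\delta\leq7\delta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:placement}
Every fan space has a placement in $T$ with constant $56$.
\end{theorem}
\begin{proof}
Let $r\geq0$ be finitely supported. If $r(\gamma)=0$, put $J_r(\gamma)=0$. Otherwise let $m_{-1}=r(\gamma)$, and for $n\geq0$ let $m_n$ be the maximum of $r(\beta)$ over all $\beta$ that split from $\gamma$ at level $n$. Put
\[
    J_r(\gamma)_{\gamma\res n}=4\min\{m_{n-1},r(\gamma)\}\bigg(1-\frac{(\sum_{i\geq n}m_i^2)^{1/2}}{r(\gamma)}\bigg)_+ ,
\]
and let $J_r(\gamma)$ vanish at all other nodes. If $J_r(\gamma)_s\neq0$, then $\gamma\in[s]$ and $r(\beta)<r(\gamma)$ for all other $\beta\in[s]$. This proves Definition~\ref{def:placement}~\ref{it:sparse}.

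To check the other conditions we rewrite the formula. Let $E$ be a finite set containing the support of $r$, and let $\prec$ be a linear order of $E$ along which $r$ is nondecreasing. For $s\in T$, the \emph{winner} at $s$ is the $\prec$-largest element of $E\cap[s]$, if there is one. The \emph{runner-up} at $s$ is the $\prec$-largest element of $E\cap[s]$ that does not extend the same child of $s$ as the winner, if there is one.

For $\gamma\in E$, let $n(\gamma)$ be the least $n$ such that $\gamma$ is the winner at $\gamma\res n$. Define $a=a^{r,\gamma}\in D$ as follows. Put $a_0=r(\gamma)$. For $j\geq1$, let $a_j$ be the value of $r$ at the runner-up at $\gamma\res(n(\gamma)+j-1)$, or $0$ if there is no runner-up. We claim that
\begin{equation}\label{eq:JPsi}
    J_r(\gamma)_{\gamma\res n}=
    \begin{cases}
        0 & \text{if }n<n(\gamma),\\
        4\Psi(a^{r,\gamma})_{n-n(\gamma)} & \text{if }n\geq n(\gamma).
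    \end{cases}
\end{equation}
If $r(\gamma)=0$, both sides vanish. Suppose that $r(\gamma)>0$. By minimality of $n(\gamma)$, or by the definition of $m_{-1}$, we have $m_{n(\gamma)-1}\geq r(\gamma)$. For $j\geq1$ we have $m_{n(\gamma)+j-1}=a_j\leq r(\gamma)$. These two facts give~\eqref{eq:JPsi}. Now Definition~\ref{def:placement}~\ref{it:size} follows from Lemma~\ref{lem:Psi}.

For~\ref{it:lip}, let $E$ contain the supports of $r$ and $r'$. The segment from $r$ to $r'$ can be cut into finitely many closed pieces such that on each piece all the functions are nondecreasing along one linear order of $E$. By the triangle inequality, we may therefore assume that the same order $\prec$ works for $r$ and $r'$.

If $\beta$ is the runner-up at $s$, then it is the winner at a child of $s$ but not at $s$. So $s=\beta\res(n(\beta)-1)$ is determined by $\beta$. Denote this node by $s(\beta)$, and the winner at it by $\pi(\beta)$. For $g\colon\Gamma\to[0,\infty)$, let $\pi_*g(\gamma)=\sum_{\pi(\beta)=\gamma}g(\beta)$, where the sum is over runners-up. With $f=(r-r')^2$, formula~\eqref{eq:JPsi} and Lemma~\ref{lem:Psi} give, for $\gamma\in E$,
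\begin{equation}\label{eq:push}
    \norm{J_r(\gamma)-J_{r'}(\gamma)}^2\leq28^2\norm{a^{r,\gamma}-a^{r',\gamma}}^2=28^2\big(f(\gamma)+\pi_*f(\gamma)\big).
\end{equation}

Let $A$ be a fan at $s$, and consider the runners-up $\beta\in A$. There are three cases.
\begin{itemize}
    \item The node $s(\beta)$ properly extends $s$. Then $\pi(\beta)$ and $\beta$ extend the same child of $s$. So $\pi$ maps the set of these $\beta$ injectively onto a fan at $s$.
    \item The node $s(\beta)$ equals $s$. There is at most one such $\beta$.
    \item The node $s(\beta)$ is a proper initial segment of $s$. Then $\beta$ is the winner at $s$, so there is at most one such $\beta$.
\end{itemize}
Singletons are fans, so $c(\pi_*1_A)\leq3$. As $\pi_*$ is positive and linear, it follows that $c(\pi_*f)\leq3c(f)$. By~\eqref{eq:push},
\[
    \norm{J_r-J_{r'}}_V\leq28\,c(f+\pi_*f)^{1/2}\leq56\,c(f)^{1/2}=56\norm{r-r'}_V .\qedhere
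\]
\end{proof}

\section{Absorption}\label{sec:absorption}

In this section $V$ is a sequence lattice over an arbitrary set $\Gamma$. We identify a function $x\colon\Gamma\to\R\oplus H$ with the pair $(t,z)$ of its components, so that $Px=z$. For both kinds of spaces $Z$, we construct a bijection from the finitely supported functions $\Gamma\to\R\oplus H$ onto the finitely supported functions $\Gamma\to H$ that is bi-Lipschitz for the norms of $V\oplus Z$ and $Z$. By Lemmas~\ref{lem:intersection} and~\ref{lem:sum} these sets are dense, so the bijection extends to a Lipschitz isomorphism $V\oplus Z\to Z$.

\subsection{Absorption by intersection spaces}

\begin{theorem}\label{thm:intersection}
If $V$ has a placement in $K$, then the intersection space of $V$ over $K$ absorbs $V$.
\end{theorem}
\begin{proof}
Let $J$ be a placement with constant $C$. When $r(\gamma)>0$, put $\xi_r(\gamma)=J_r(\gamma)/\norm{J_r(\gamma)}$. For a finitely supported $x$, let $r=\abs{x}$ and define
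\[
    F(x)(\gamma)=S_{\xi_r(\gamma)}x(\gamma)
\]
on the support of $x$, and $F(x)(\gamma)=0$ elsewhere. By Lemma~\ref{lem:shift} we have $\abs{F(x)}=\abs{x}$. Hence $F$ is a bijection, and $F^{-1}$ is given by the same formula with $S^*$ in place of $S$.

Let $x'$ be another point and $r'=\abs{x'}$. If $r(\gamma)$ and $r'(\gamma)$ are positive, then
\[
    r(\gamma)\norm{\xi_r(\gamma)-\xi_{r'}(\gamma)}\leq\norm{J_r(\gamma)}\,\norm{\xi_r(\gamma)-\xi_{r'}(\gamma)}\leq2\norm{J_r(\gamma)-J_{r'}(\gamma)} .
\]
So Lemma~\ref{lem:shift}, with $M=K$, gives
\[
    \norm{F(x)(\gamma)-F(x')(\gamma)}\leq\norm{x(\gamma)-x'(\gamma)}+8\norm{J_r(\gamma)-J_{r'}(\gamma)} .
\]
This also holds if $r(\gamma)$ or $r'(\gamma)$ is $0$. We have $\abs{r-r'}\leq\abs{x-x'}$, and the same argument applies to $F^{-1}$. Thus, with $L=1+8C$,
\begin{equation}\label{eq:biLipV}
    L^{-1}\norm{x-x'}_V\leq\norm{F(x)-F(x')}_V\leq L\norm{x-x'}_V .
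\end{equation}

Let $d=F(x)-Px$ and $d'=F(x')-Px'$. By Lemma~\ref{lem:shift}~(i) and Definition~\ref{def:placement}~\ref{it:sparse}, for each $k$ there are at most two $\gamma$ with $(d-d')(\gamma)_k\neq0$. As $\sum_kw_k=1$, we get
\[
    \norm{d-d'}_w\leq\sqrt2\sup_\gamma\norm{(d-d')(\gamma)}\leq\sqrt2\big(\norm{F(x)-F(x')}_V+\norm{x-x'}_V\big).
\]
By~\eqref{eq:biLipV}, the numbers $\norm{F(x)-F(x')}_w$ and $\norm{Px-Px'}_w$ therefore differ by at most
\[
    \sqrt2(1+L)\min\{\norm{F(x)-F(x')}_V,\norm{x-x'}_V\}.
\]
Together with~\eqref{eq:biLipV}, this shows that $F$ is bi-Lipschitz from the norm $\max\{\norm{x}_V,\norm{Px}_w\}$ to the norm of the intersection space $Z$. The former is equivalent to the norm of $V\oplus Z$.
\end{proof}

\subsection{Absorption by sum spaces}

Now let $Z$ be the sum space of $V$, and give $V\oplus Z$ the norm $\norm{(t,z)}=\norm{t}_V+\norm{z}_Z$. The map $x\mapsto\abs{x}$ need not be Lipschitz from $V\oplus Z$ into $V$, so we need another quantity that the shifts can preserve. For $s\geq0$, define a seminorm on $\R\oplus H$ by
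\[
    N_s(t,y)=\Big(t^2+\sum_{k\in\N}\min\{1,2^ks\}\norm{y_k}^2\Big)^{1/2}.
\]
For $s\geq s'>0$ these are norms, and
\begin{equation}\label{eq:N}
    N_{s'}\leq N_s\leq(s/s')^{1/2}N_{s'} .
\end{equation}

\begin{lemma}\label{lem:tests}
If $\sigma\in V$, $\sigma\geq0$ and $\norm{\sigma}_V\leq1$, then for every $x\in V\oplus Z$ the function $\gamma\mapsto N_{\sigma(\gamma)}(x(\gamma))$ has norm at most $\norm{x}$ in $V$.
\end{lemma}
\begin{proof}
Write $x=(t,u+h)$ with $u\in V(H)$ and $h\in L_w$. Put $\eta(\gamma)=(\sum_k2^k\norm{h(\gamma)_k}^2)^{1/2}$ and $b=\norm{\eta}_2=\norm{h}_w$. The function in question is at most $\abs{t}+\abs{u}+\sigma^{1/2}\eta$. If $b>0$, then $\sigma^{1/2}\eta\leq(b\sigma+\eta^2/b)/2$, so
\[
    \norm{\sigma^{1/2}\eta}_V\leq\tfrac12\big(b\norm{\sigma}_V+\norm{\eta^2}_1/b\big)\leq b .
\]
If $b=0$, this term vanishes. Now take the infimum over $u$ and $h$.
\end{proof}

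\begin{lemma}\label{lem:profile}
For each finitely supported $x\neq0$, there is a unique pair of a number $\lambda>0$ and a function $\sigma\geq0$ with the same support as $x$ such that
\[
    \norm{\sigma}_V=1\quad\text{and}\quad N_{\sigma(\gamma)}(x(\gamma))=\lambda\sigma(\gamma)\text{ for all }\gamma .
\]
\end{lemma}
\begin{proof}
Let $0\neq p\in\R\oplus H$. By~\eqref{eq:N}, the function $g(s)=N_s(p)/s$ satisfies
\[
    b^{-1}g(s)\leq g(bs)\leq b^{-1/2}g(s)\quad\text{for }b\geq1,\ s>0 .
\]
Hence there is a unique $\rho(p)>0$ with $g(\rho(p))=1$, and $b\rho(p)\leq\rho(bp)\leq b^2\rho(p)$ for $b\geq1$. Put $\rho(0)=0$.

For a given $\lambda$, the condition on the support and the pointwise equations say exactly that $\sigma(\gamma)=\rho(x(\gamma)/\lambda)$. By the inequalities for $\rho$, the norm of this function in $V$ is continuous in $\lambda$ and decreases strictly from $\infty$ to $0$. So it equals $1$ for exactly one $\lambda$.
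\end{proof}

We call $(\lambda,\sigma)$ the \emph{profile} of $x$. The profile of $z\colon\Gamma\to H$ is that of $(0,z)$.

\begin{lemma}\label{lem:stability}
Let $x$ and $x'$ have profiles $(\lambda,\sigma)$ and $(\lambda',\sigma')$, where $\lambda\geq\lambda'$, and put
\[
    e(\gamma)=N_{\max\{\sigma(\gamma),\sigma'(\gamma)\}}(x(\gamma)-x'(\gamma)).
\]
Then $\norm{e}_V\leq2\norm{x-x'}$ and $\lambda\norm{\sigma-\sigma'}_V\leq6\norm{e}_V$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:tests}, applied to $\sigma$ and to $\sigma'$. For the second, fix $\gamma$ and write $s=\sigma(\gamma)$ and $s'=\sigma'(\gamma)$.

Suppose that $s\geq s'$. By~\eqref{eq:N} we have $N_s(x'(\gamma))\leq\lambda'(ss')^{1/2}$. This is also true if $s'=0$, since then $x'(\gamma)=0$. Hence
\begin{equation}\label{eq:key}
    \lambda s=N_s(x(\gamma))\leq\lambda'(s+s')/2+e(\gamma).
\end{equation}
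As $\lambda'\leq\lambda$, it follows that
\begin{equation}\label{eq:key2}
    \lambda s\leq\lambda's'+2e(\gamma).
\end{equation}
If $s<s'$, then~\eqref{eq:key2} holds as well, because $\lambda s\leq N_{s'}(x(\gamma))\leq\lambda's'+e(\gamma)$. Taking norms in $V$, we get $\lambda-\lambda'\leq2\norm{e}_V$.

If $s\geq s'$, then~\eqref{eq:key2} gives $\lambda(s-s')\leq2e(\gamma)$. The proof of~\eqref{eq:key} did not use $\lambda\geq\lambda'$, so if $s<s'$ we may exchange the two points in it. This gives $\lambda's'\leq\lambda(s+s')/2+e(\gamma)$, that is, $\lambda(s'-s)\leq2(\lambda-\lambda')s'+2e(\gamma)$. Altogether
\[
    \lambda\abs{\sigma-\sigma'}\leq2(\lambda-\lambda')\sigma'+2e ,
\]
and the right side has norm at most $6\norm{e}_V$.
\end{proof}

\begin{theorem}\label{thm:sum}
Every sequence lattice is absorbed by its sum space.
\end{theorem}
\begin{proof}
Let $(b_k)$ be the unit vector basis of $\ell_2(\N)$. For $0<s\leq1$, write $\log_2(1/s)=n+\alpha$ with $n\in\N$ and $0\leq\alpha<1$, and put
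\[
    \xi(s)=\cos(\pi\alpha/2)\,b_{n+1}+\sin(\pi\alpha/2)\,b_{n+2}.
\]
This unit vector is supported in $M(s)=\{k:2^ks\geq1\}$. The sets $M(s)$ increase with $s$, and $\norm{\cdot}_{M(s)}\leq N_s$. For $0<s'\leq s\leq1$ we have
\begin{equation}\label{eq:xi}
    s\norm{\xi(s)-\xi(s')}\leq5(s-s').
\end{equation}
Indeed, if $s'\geq s/2$, use $\norm{\xi(s)-\xi(s')}\leq\frac\pi2\log_2(s/s')\leq\frac{\pi}{2\ln2}\frac{s-s'}{s'}$. Otherwise use $\norm{\xi(s)-\xi(s')}\leq2$.

Put $F(0)=0$. If $x\neq0$ is finitely supported and has profile $(\lambda,\sigma)$, then $\sigma\leq1$. We define
\[
    F(x)(\gamma)=S_{\xi(\sigma(\gamma))}x(\gamma)
\]
on the support of $x$, and $F(x)(\gamma)=0$ elsewhere. The isometry $S_{\xi(s)}$ does not change the slots outside $M(s)$, and the slots in $M(s)$ have weight $1$ in $N_s$. So $N_s(0,S_{\xi(s)}p)=N_s(p)$ for all $p$. By uniqueness in Lemma~\ref{lem:profile}, $F(x)$ has the same profile as $x$. For the same reason, the map defined on functions $\Gamma\to H$ by using $S^*$ in place of $S$ preserves profiles. It is therefore the inverse of $F$.

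Let $d(x)=F(x)-Px$. By Lemmas~\ref{lem:shift} and~\ref{lem:tests}, $\norm{d(x)}_V\leq2\norm{x}$. Now let $x,x'\neq0$, with notation as in Lemma~\ref{lem:stability}. We claim that
\begin{equation}\label{eq:d}
    \abs{d(x)-d(x')}\leq20\lambda\abs{\sigma-\sigma'}+2e .
\end{equation}
Fix $\gamma$, and write $s=\sigma(\gamma)$ and $s'=\sigma'(\gamma)$. If $s\geq s'>0$, then
\[
    d(x)(\gamma)-d(x')(\gamma)=(S_{\xi(s)}-S_{\xi(s')})x(\gamma)+(S_{\xi(s')}-P)(x(\gamma)-x'(\gamma)).
\]
By Lemma~\ref{lem:shift} with $M=M(s)$, the norm of this vector is at most $4\norm{\xi(s)-\xi(s')}\lambda s+2e(\gamma)$. Now~\eqref{eq:xi} gives~\eqref{eq:d} at $\gamma$. The case $s'\geq s>0$ is symmetric, with $\lambda'\leq\lambda$ in place of $\lambda$. If $s$ or $s'$ is $0$, then $x(\gamma)$ or $x'(\gamma)$ vanishes, and Lemma~\ref{lem:shift} bounds the left side by $2e(\gamma)$. This proves the claim.

By~\eqref{eq:d} and Lemma~\ref{lem:stability},
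\[
    \norm{d(x)-d(x')}_Z\leq\norm{d(x)-d(x')}_V\leq122\norm{e}_V\leq244\norm{x-x'} .
\]
So $F$ is $245$-Lipschitz. Using Lemma~\ref{lem:shift}~(iii), the same computation shows that $z\mapsto F^{-1}(z)-(0,z)$ is $244$-Lipschitz from the norm of $Z$ to that of $V(\R\oplus H)$. Since $\norm{x}\leq2\norm{x}_V$, the map $F^{-1}$ is $489$-Lipschitz.
\end{proof}

\begin{corollary}\label{cor:unconditional}
Every Banach space $V$ with an unconditional basis, of any cardinality, is absorbed by a Hilbert generated space. This space can be taken reflexive if $V$ is reflexive.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sum} and Lemma~\ref{lem:sum}.
\end{proof}

\section{Lipschitz Invariants}\label{sec:invariants}

\subsection{Renormings of reflexive spaces}

\begin{theorem}\label{thm:main}
There are Lipschitz isomorphic reflexive Banach spaces $X$ and $Y$ of density $2^{\aleph_0}$ such that the following hold.
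\begin{enumerate}
    \item $X$ and $X^*$ are Hilbert generated. In particular, $X$ has an equivalent WUR norm and an equivalent UG norm.
    \item $Y$ has no equivalent WUR norm and no equivalent UG norm.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V=\Vf$, which is reflexive by Lemma~\ref{lem:reflexive}. Let $Z_1$ be the intersection space of $V$ over $T$, and let $Z_2$ be the sum space of $V^*$. Put
\[
    X=Z_1\oplus Z_2\quad\text{and}\quad Y=(V\oplus Z_1)\oplus(V^*\oplus Z_2).
\]
Both spaces have density $\abs{\Gamma}=2^{\aleph_0}$. By Theorems~\ref{thm:placement} and~\ref{thm:intersection}, $Z_1$ absorbs $V$, and by Theorem~\ref{thm:sum}, $Z_2$ absorbs $V^*$. So $X$ and $Y$ are Lipschitz isomorphic.

The space $V$ has an upper $2$-estimate, so $\norm{f}_V\leq\norm{f}_2$ and, by duality, $\norm{f}_2\leq\norm{f}_{V^*}$. By Lemmas~\ref{lem:intersection} and~\ref{lem:sum}, the spaces $Z_1$ and $Z_2$ are reflexive, and they and their duals are Hilbert generated. Thus $X$ and $Y$ are reflexive, and Lemma~\ref{lem:renorm} gives (i). Finally, WUR and UG norms restrict to such norms on subspaces, and $Y$ contains $V$ and $V^*$. So (ii) follows from Corollary~\ref{cor:obstruction}.
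\end{proof}

\begin{corollary}
Among reflexive Banach spaces, neither WUR renormability nor UG renormability is preserved by Lipschitz isomorphisms.
\end{corollary}

\begin{remark}
The proof of Lemma~\ref{lem:obstruction}~(i) uses only pairs of sequences with a constant difference. Hence $Y$ does not even have an equivalent norm that is uniformly rotund in every direction.
\end{remark}

\subsection{Subspaces and duals}

\begin{theorem}
For every set $\Gamma$, there is a Banach space $Z$ that contains no isomorphic copy of $\ell_1(\omega_1)$ and is Lipschitz isomorphic to $Z\oplus\ell_1(\Gamma)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:unconditional}, some Hilbert generated space $Z$ absorbs $\ell_1(\Gamma)$. It has an equivalent UG norm by Lemma~\ref{lem:renorm}, so by Corollary~\ref{cor:obstruction} it does not contain $\ell_1(\omega_1)$.
\end{proof}

\begin{theorem}
There are Lipschitz isomorphic Banach spaces $X$ and $Y$ such that $X^*$ is Hilbert generated and $Y^*$ is not weakly compactly generated.
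\end{theorem}
\begin{proof}
Let $X$ be the intersection space of $\Vi$ over $T$, and let $Y=\Vi\oplus X$. These are Lipschitz isomorphic by Theorems~\ref{thm:placement} and~\ref{thm:intersection}, and $X^*$ is Hilbert generated by Lemma~\ref{lem:intersection}. The space $\Vi^*$ is a quotient of $Y^*$, and quotients of weakly compactly generated spaces are weakly compactly generated. So the last claim follows from Lemma~\ref{lem:notWCG}.
\end{proof}

\end{document}
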